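\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\bN}{\boldsymbol N}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathbb A}
\newcommand{\VA}{\mathcal V_{\cA}}
\newcommand{\UA}{\mathcal U_{\cA}}
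\newcommand{\HA}{\mathcal H_{\cA}}
\newcommand{\DA}{\mathcal D_{\cA}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sd}{\mathsf d}
\newcommand{\fh}{f_{\mathrm{hom}}}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Homogenization of non-convex quasicrystals]{Homogenization of non-convex quasi-crystalline functionals via a single cell problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit as $\e\to0^+$ of the quasi-crystalline energies
\[
u\in L^p(\Omega;\RR^d)\mapsto\int_\Omega f\Big(x,\theta+\frac{\bR x}{\e},u(x)\Big)\dd x,\qquad \cA u=0,
\]
where $f$ is $\ZZ^m$-periodic in its second variable, $\bR$ is a cut-and-project map, and $\cA$ is a constant-rank operator of any order. For convex $f$, Ferreira, Fonseca, and Venkatraman expressed the $\Gamma$-limit through one cell problem on the $m$-dimensional torus, and they left the non-convex case open. We prove that the same formula holds without convexity, coercivity, or Lipschitz assumptions whenever the quasicrystal has no period, in contrast with M\"uller's counterexample for periodic media. The absence of periods is also necessary. If there are periods, a single cell still suffices after adding variables; in particular, the Braides--M\"uller multi-cell formula equals a one-cell formula in one more dimension. The integrand may be discontinuous in the fast variable. The proof rests on a characterization of the two-scale Young measures of $\cA$-free sequences.
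\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homogenization replaces a finely structured medium by a uniform one with the same response at large scales. If the medium is periodic and its energy is convex, the effective energy density is found by minimizing over one periodicity cell. M\"uller \cite{Mu87} showed that this fails without convexity, because patterns that extend over many cells may lower the energy. The effective density is then a limit of minimum problems on cubes of diverging size \cite{Br85,Mu87}.

Quasicrystals \cite{SBGC84} are ordered but not periodic. In the cut-and-project description \cite{DuKa85,BGZ10}, their constitutive properties have the form $z\mapsto g(\theta+\bR z)$, where $g$ is defined on the torus $\TT^m:=\RR^m/\ZZ^m$, the point $\theta\in\TT^m$ is called the \emph{phase}, and $\bR\in\RR^{m\times n}$ satisfies
\begin{equation}\label{eq:irr}
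\bR^*k\neq0\quad\text{for all }k\in\ZZ^m\setminus\{0\},
\end{equation}
with $\bR^*$ the transpose of $\bR$. A second condition plays the central role in this paper. We call $\bR$ \emph{aperiodic} if
\begin{equation}\label{eq:aper}
\bR z\notin\ZZ^m\quad\text{for all }z\in\RR^n\setminus\{0\}.
\end{equation}
For example, the matrix used in \cite{BGZ10,FFV} for the icosahedral Al--Cu--Fe phase has the six rows $c(\pm1,\tau,0)$, $c(\tau,0,\pm1)$, $c(0,\pm1,\tau)$, with $c>0$ and $\tau$ the golden ratio. If $\bR z\in\ZZ^6$, adding and subtracting rows shows that $2cz_i$ and $2\tau cz_i$ are integers for each $i$. Hence $z=0$, and this matrix is aperiodic.

Let $\Omega\subset\RR^n$ be open and bounded, and let $1<p<\infty$. We consider the energies
\begin{equation}\label{eq:Fe}
F_\e(u):=\int_\Omega f\big(x,y_\e(x),u(x)\big)\dd x,\qquad y_\e(x):=\theta+\frac{\bR x}{\e}\in\TT^m,
\end{equation}
on the set $\UA:=\{u\in L^p(\Omega;\RR^d):\cA u=0\}$. The constraint is understood in the sense of distributions, and $\cA\ne0$ is a homogeneous operator of order $h\geq1$, with symbol $\sA$:
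\[
\cA:=\sum_{|\alpha|=h}A^{(\alpha)}\partial^\alpha,\qquad \sA(\omega):=\sum_{|\alpha|=h}A^{(\alpha)}\omega^\alpha,\qquad A^{(\alpha)}\in\RR^{l\times d}.
\]
Set $r:=\max_{\omega\in\RR^n}\rank\sA(\omega)$. We use either the constant-rank property (see \cite{FoMu99}),
\begin{equation}\label{eq:cr}
\rank\sA(\omega)=r\quad\text{for all }\omega\in\RR^n\setminus\{0\},
\end{equation}
or the condition
\begin{equation}\label{eq:wr}
\rank\sA(\bR^*k)=r\quad\text{for all }k\in\ZZ^m\setminus\{0\},
\end{equation}
which follows from \eqref{eq:irr} and \eqref{eq:cr}. Given $\e_j\to0^+$ and $u\in\UA$, the lower and upper $\Gamma$-limits are
\begin{align*}
F'(u)&:=\inf\Big\{\liminf_{j\to\infty}F_{\e_j}(u_j):\ u_j\in\UA,\ u_j\weakly u\text{ in }L^p(\Omega;\RR^d)\Big\},\\
F''(u)&:=\inf\Big\{\limsup_{j\to\infty}F_{\e_j}(u_j):\ u_j\in\UA,\ u_j\weakly u\text{ in }L^p(\Omega;\RR^d)\Big\}.
\end{align*}
Our hypotheses on $f:\Omega\times\TT^m\times\RR^d\to[0,\infty)$ are the following.
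\begin{itemize}
\item[(H1)] (Measurability) $f$ is a Borel function, and $f(\cdot,y,\cdot)$ is continuous for every $y\in\TT^m$.
\item[(H2)] (Growth) There is $C>0$ such that $f(x,y,\xi)\leq C(1+|\xi|^p)$ for all $(x,y,\xi)$.
\end{itemize}
To treat every phase, rather than almost every phase, we also use:
\begin{itemize}
\item[(H1$'$)] (Piecewise continuity) There is a closed null set $Z\subset\TT^m$ such that $f$ is continuous on $\Omega\times(\TT^m\setminus Z)\times\RR^d$.
\end{itemize}
Writing $\hat v_k:=\int_{\TT^m}v(y)e^{-2\pi\ii k\cdot y}\dd y$, we define
\begin{gather}
\VA:=\big\{v\in L^p(\TT^m;\RR^d):\ \hat v_0=0\text{ and }\sA(\bR^*k)\hat v_k=0\text{ for all }k\in\ZZ^m\big\},\label{eq:VA}\\
\fh(x,\xi):=\inf_{v\in\VA}\int_{\TT^m}f(x,y,\xi+v(y))\dd y.\label{eq:fhom}
\end{gather}

For $h=1$, this is the cell formula of Ferreira, Fonseca, and Venkatraman, with the constraint written in Fourier variables. They proved in \cite[Theorem~1.1]{FFV} that it gives the $\Gamma$-limit when $\theta=0$, \eqref{eq:cr} holds, and $f$ is continuous and, in the variable $\xi$, convex and $C^1$. The non-convex case and the case of discontinuous integrands were left open \cite[Remark~1.2]{FFV}. The periodic theory suggests that \eqref{eq:fhom} must be modified when $f$ is not convex. Our main result shows that for an aperiodic quasicrystal no modification is needed.

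\begin{theorem}\label{thm:main}
Assume \eqref{eq:irr}, \textup{(H1)}, \textup{(H2)}, and one of the following conditions:
\begin{itemize}
\item[(a)] $\bR$ is aperiodic and $\cA$ satisfies \eqref{eq:cr};
\item[(b)] $f(x,y,\cdot)$ is convex for all $(x,y)$, and \eqref{eq:wr} holds.
\end{itemize}
Then, for almost every $\theta\in\TT^m$, we have
\begin{equation}\label{eq:main}
F'(u)=F''(u)=\int_\Omega\fh(x,u(x))\dd x
\end{equation}
for all sequences $\e_j\to0^+$ and all $u\in\UA$. If \textup{(H1$'$)} also holds, this is true for every $\theta\in\TT^m$.
\end{theorem}

\begin{remark}[On the hypotheses of Theorem~\ref{thm:main}]
(i) Case (a) is the main assertion. Case (b) contains \cite[Theorem~1.1]{FFV} and does not need constant rank: for any $\cA$, condition \eqref{eq:wr} holds for almost every $\bR$ (see Section~\ref{ss:A}). In case (a), however, \eqref{eq:cr} cannot be replaced by \eqref{eq:wr}; see Remark~\ref{rmk:rank}.

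(ii) Hypothesis (H1$'$) allows composites of finitely many materials that occupy polyhedral regions of the torus, as in cut-and-project tilings. Under (H1) alone, exceptional phases cannot be avoided when $m>n$. Indeed, changing $f$ for $y$ in the null set $\theta+\bR\RR^n$ changes $F_\e$ but not $\fh$.

(iii) The limit is the same if the constraint on $u_j$ is relaxed to $\cA u_j\to0$ in $W^{-h,p}(\Omega;\RR^l)$, or if we also require $u_j-u\in C_c^\infty(\Omega;\RR^d)$; see Theorem~\ref{thm:gamma}. We do not assert that the infimum in \eqref{eq:fhom} is attained.
\end{remark}

For $\cA=\curl$ and coercive integrands, the non-convex $\Gamma$-limit is known to exist by the almost-periodic theory of Braides \cite{Br85,BD98}, which was applied to Penrose tilings in \cite{BRS09}. Periodic non-convex problems with $\cA$-free fields were treated by Braides, Fonseca, and Leoni \cite{BFL00} and by Fonseca and Kr\"omer \cite{FoKr10}. The closest recent work is that of Dal Maso, Ferreira, and Fonseca \cite{DFF25}. They prove non-periodic and stochastic homogenization for first-order constant-rank operators and for coercive, $p$-Lipschitz integrands; this includes quasicrystals with a random phase. In all these results, the non-convex effective density is defined through problems on larger and larger cells. Formulas posed directly on the torus, or on the underlying probability space, are known for convex or monotone problems \cite{FFV,DuGl16,WGC22}. To our knowledge, the validity of \eqref{eq:fhom} without convexity is new even for gradients and smooth coercive integrands.

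The next result shows that \eqref{eq:aper} is the exact condition on $\bR$ for this to happen.

\begin{theorem}\label{thm:sharp}
Let $m\geq2$, and let $\bR$ satisfy \eqref{eq:irr} but not \eqref{eq:aper}. Let $\cA=\curl$ act on the rows of $\RR^{2\times n}$-valued fields. Then there is a continuous $f=f(y,\xi)$, with $c|\xi|^p\leq f(y,\xi)\leq C(1+|\xi|^p)$ for some $c,C>0$, such that $F''(0)<|\Omega|\fh(0)$ for every phase and every sequence $\e_j\to0^+$.
\end{theorem}

Nevertheless, periods can be removed by adding variables on which $f$ does not depend. This solves the non-convex problem for every $\bR$ satisfying \eqref{eq:irr}.

\begin{corollary}\label{cor:lift}
Assume \eqref{eq:irr}, \eqref{eq:cr}, \textup{(H1)}, and \textup{(H2)}, and let $m':=1+\dim\ker\bR$. For almost every $\bS\in\RR^{m'\times n}$, the map $\widetilde{\bR}z:=(\bR z,\bS z)$ satisfies \eqref{eq:irr} and \eqref{eq:aper}. For each $\bS$ with this property, the conclusions of Theorem~\ref{thm:main} hold with $\fh$ replaced by
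\[
\tilde f_{\mathrm{hom}}(x,\xi):=\inf_{v\in\widetilde{\mathcal V}_{\cA}}\int_{\TT^{m'}}\int_{\TT^m}f(x,y,\xi+v(y,y'))\dd y\dd y',
\]
where $\widetilde{\mathcal V}_{\cA}$ is the space \eqref{eq:VA} associated with $\widetilde{\bR}$.
\end{corollary}

If $\bR$ is injective, one extra variable is enough. This includes periodic media, for which $\bR$ is the identity; see Corollary~\ref{cor:per}.

We deduce Theorem~\ref{thm:main}(a) from a nonlinear counterpart of the description of two-scale limits in \cite[Theorem~1.3]{FFV}. For $v\in L^p(\TT^m;\RR^d)$, let $\mu_v$ be the image of the Lebesgue measure of $\TT^m$ under $y\mapsto(y,v(y))$. Let $\HA$ be the closure of $\{\mu_v:v\in\VA\}$ with respect to narrow convergence together with convergence of $p$-th moments. Precise definitions are given in Section~\ref{sec:ym}.

\begin{theorem}\label{thm:ym}
Assume \eqref{eq:irr}, \eqref{eq:aper}, and \eqref{eq:cr}, and fix $\theta\in\TT^m$ and $\e_j\to0^+$. A weakly measurable family $\{\nu_x\}_{x\in\Omega}$ of probability measures on $\TT^m\times\RR^d$ is the $\bR$-two-scale Young measure of a sequence $\{z_j\}\subset\UA$ with $z_j\weakly0$ in $L^p(\Omega;\RR^d)$ if and only if
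\begin{equation}\label{eq:ym}
\int_\Omega\int|\xi|^p\dd\nu_x(y,\xi)\dd x<\infty\qquad\text{and}\qquad\nu_x\in\HA\ \text{ for a.e. }x\in\Omega.
\end{equation}
\end{theorem}

The reason behind these results is geometric. When $\bR$ is aperiodic, the torus can be almost filled with disjoint boxes that are very long in the directions of $\bR\RR^n$ and very thin in the others. The constraint in \eqref{eq:VA} involves no derivatives in the thin directions. A competitor on a large cube of $\RR^n$ can therefore be copied into every box, after a relatively short translation that matches the phases, and the copies form one competitor in \eqref{eq:fhom}. We carry this out in Section~\ref{sec:ym}, where we prove Theorem~\ref{thm:ym}. Theorem~\ref{thm:main} and Corollary~\ref{cor:lift} are proved in Section~\ref{sec:gamma}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:curl}.

\section{Notation and Preliminaries}

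We write $|E|$ for the Lebesgue measure of a subset $E$ of a Euclidean space or of a torus, and $\fint_E$ for the average over $E$. The torus carries its flat distance and has measure one. Cubes are open, with sides parallel to the axes. We set $a\wedge b:=\min\{a,b\}$ and $a^+:=\max\{a,0\}$. Condition \eqref{eq:irr} is assumed throughout.

\subsection{Cut-and-project maps}

We recall from \cite[Lemma~2.4]{BGZ10} and \cite[Proposition~3.7]{FFV} that, for every phase $\theta$,
\begin{equation}\label{eq:equi}
\lim_{\e\to0^+}\int_\Omega\psi(x,y_\e(x))\dd x=\int_\Omega\int_{\TT^m}\psi(x,y)\dd y\dd x\qquad\text{for all }\psi\in L^1(\Omega;C(\TT^m)).
\end{equation}
Applied on $(0,1)^n$ with $\theta=0$, this shows that $\bR[0,\infty)^n$ is dense in $\TT^m$. By compactness,
\begin{equation}\label{eq:rho}
\rho(t):=\max_{y\in\TT^m}\ \min_{a\in[0,t]^n}\dist(y,\bR a)\to0\qquad\text{as }t\to\infty.
\end{equation}

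The next definition singles out the phases for which the discontinuities of $f$ are harmless.

\begin{definition}[Admissible phases]\label{def:adm}
A phase $\theta$ is \emph{admissible} if for every $\delta>0$ there is a compact set $K\subset\TT^m$ such that the restriction of $f$ to $\Omega\times K\times\RR^d$ is continuous,
\[
|\TT^m\setminus K|\leq\delta,\qquad\text{and}\qquad\limsup_{\e\to0^+}|\{x\in\Omega:y_\e(x)\notin K\}|\leq\delta.
\]
\end{definition}

\begin{lemma}\label{lem:adm}
Under \textup{(H1)}, almost every phase is admissible. Under \textup{(H1$'$)}, every phase is admissible.
\end{lemma}

\begin{proof}
The space $C(\Omega\times\RR^d)$, with locally uniform convergence, is separable and metrizable, and its Borel $\sigma$-algebra is generated by the point evaluations. By (H1), $y\mapsto f(\cdot,y,\cdot)$ is a Borel map into this space. Lusin's theorem gives compact sets $K_i$ with $|\TT^m\setminus K_i|\leq1/i$ such that $f$ restricted to $\Omega\times K_i\times\RR^d$ is continuous.

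The action $y\mapsto y+\bR z$ of $\RR^n$ is ergodic, since by \eqref{eq:irr} an invariant function has $\hat v_k=0$ for all $k\ne0$. Let $B\supset\Omega$ be a ball centered at the origin. By Wiener's pointwise ergodic theorem \cite{Wi39}, for a.e.\ $\theta$ and all $i$,
\[
\lim_{\e\to0^+}|\{x\in B:y_\e(x)\notin K_i\}|=|B|\,|\TT^m\setminus K_i|\leq|B|/i.
\]
Every such $\theta$ is admissible.

Assume (H1$'$). If $Z=\emptyset$, take $K=\TT^m$. Otherwise, take $K:=\{y:\dist(y,Z)\geq\eta\}$ with $\eta>0$ small. The indicator function of $\TT^m\setminus K$ is bounded by the continuous function $1\wedge(2-\dist(\cdot,Z)/\eta)^+$, whose integral tends to $|Z|=0$ as $\eta\to0$. We conclude by \eqref{eq:equi}.
\end{proof}

The following lemma is an explicit form of the Rokhlin tower lemma for our action. For general free actions of $\RR^n$, measurable towers were constructed by Lind \cite{Li75}, and Voronoi cells are a familiar device in such constructions. We need towers whose bases have small diameter, and we give a direct proof.

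Under \eqref{eq:aper}, $\bR$ is injective and $m>n$. In that case, we fix a matrix $\bN\in\RR^{m\times(m-n)}$ whose columns form an orthonormal basis of $(\bR\RR^n)^\perp$.

\begin{lemma}[Filling the torus with long thin boxes]\label{lem:tower}
Assume \eqref{eq:aper}, and let $L>0$ and $\delta\in(0,1)$. There are $\eta\in(0,\delta)$ and $\theta_1,\dots,\theta_J\in\TT^m$ such that the map
\[
\{1,\dots,J\}\times(0,L)^n\times(0,\eta)^{m-n}\to\TT^m,\qquad(i,z,t)\mapsto\theta_i+\bR z+\bN t,
\]
is injective and its image has measure at least $1-\delta$.
\end{lemma}

\begin{proof}
For $\eta>0$, consider the linear isomorphism $\Phi_\eta(z,t):=L\bR z+\eta\bN t$ of $\RR^m$ and the lattice $\Lambda_\eta:=\Phi_\eta^{-1}(\ZZ^m)$. Let $2\ell_\eta$ be the length of a shortest nonzero vector of $\Lambda_\eta$.

We claim that $\ell_\eta\to\infty$ as $\eta\to0$. Otherwise, there are $\eta_j\to0$ and a bounded sequence $(z_j,t_j)$ such that $k_j:=L\bR z_j+\eta_j\bN t_j\in\ZZ^m\setminus\{0\}$. The vectors $k_j$ are bounded, so along a subsequence $k_j=k\neq0$ and $z_j\to z$. Then $\bR(Lz)=k$, contrary to \eqref{eq:aper}.

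Choose $\eta\in(0,\delta)$ so small that $\kappa:=\sqrt m/\ell_\eta<1$ and $(1-\kappa)^m\geq1-\delta$. The open Voronoi cell
\[
V:=\{\zeta\in\RR^m:|\zeta|<|\zeta-\lambda|\text{ for all }\lambda\in\Lambda_\eta\setminus\{0\}\}
\]
is bounded and convex, and it contains the open ball $B(0,\ell_\eta)$. Hence
\[
(1-\kappa)V+B(0,\sqrt m)\subset(1-\kappa)V+\kappa V=V.
\]
Let $c_i+(0,1)^m$, $i=1,\dots,J$, be the cubes with $c_i\in\ZZ^m$ that meet $(1-\kappa)V$. By the last inclusion they lie in $V$. They cover $(1-\kappa)V$ up to a null set, so they occupy a fraction at least $1-\delta$ of $V$.

The $\Lambda_\eta$-translates of $V$ are disjoint and cover $\RR^m$ up to a null set. Thus $\Phi_\eta$, taken modulo $\ZZ^m$, maps $V$ injectively and with constant Jacobian onto a subset of $\TT^m$ of full measure. We conclude by setting $\theta_i:=\Phi_\eta(c_i)$.
\end{proof}

\subsection{Differential operators with constant coefficients}\label{ss:A}

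For an open set $O\subset\RR^n$, let
\[
\DA(O):=\Big\{w\in C_c^\infty(O;\RR^d):\ \cA w=0,\ \int_Ow\dd x=0\Big\}.
\]
We produce elements of this space with the potential of Rai\c{t}\u{a} \cite{Ra19}. We recall its construction, because we also use it when the rank is not constant.

Let $\mathbb M(\omega):=\sA(\omega)^*\sA(\omega)$, and let $\lambda_1(\omega),\dots,\lambda_r(\omega)\ge0$ be its $r$ largest eigenvalues; the others vanish. Their elementary symmetric functions $\sigma_0=1,\sigma_1,\dots,\sigma_r$ are, up to sign, coefficients of the characteristic polynomial of $\mathbb M$. So $\sigma_i$ is a homogeneous polynomial of degree $2hi$ in $\omega$. Put $\sigma:=\sigma_r$ and $s:=2hr$. Then $\sigma(\omega)\neq0$ if and only if $\rank\sA(\omega)=r$. In particular, $\sigma$ is a nonzero polynomial, and so \eqref{eq:wr} holds for almost every $\bR$.

Let $\mathbb P(\omega)$ be the orthogonal projection onto $\ker\sA(\omega)$. Diagonalizing $\mathbb M$, we see that
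\begin{equation}\label{eq:B}
\mathbb B:=\sum_{i=0}^r(-1)^i\sigma_{r-i}\mathbb M^i=\prod_{i=1}^r(\lambda_iI-\mathbb M)=\sigma\,\mathbb P.
\end{equation}
Thus $\mathbb B$ is a homogeneous polynomial of even degree $s$, and $\sA\mathbb B=0$. The operator $\cB:=\mathbb B(\nabla/(2\pi\ii))$ has real coefficients, and $\cB\varphi\in\DA(O)$ for all $\varphi\in C_c^\infty(O;\RR^d)$.

The next lemma is a version of \cite[Lemma~2.15]{FoMu99} and of its extension in \cite[Section~4]{Ra19}. We include the proof, which follows theirs, to obtain the exact form that we use.

\begin{lemma}[Compactly supported $\cA$-free replacement]\label{lem:repl}
Assume \eqref{eq:cr}. Let $Q$ be a cube, and let $z_j\weakly0$ in $L^p(Q;\RR^d)$ with $\cA z_j\to0$ in $W^{-h,p}(Q;\RR^l)$. Then, along a subsequence, there is a $p$-equiintegrable sequence $\{w_j\}\subset\DA(Q)$ such that $w_j-z_j\to0$ in measure.
\end{lemma}

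\begin{proof}
We may assume that $Q=(0,1)^n$, and we regard functions with compact support in $Q$ as functions on $\TT^n$. By \eqref{eq:cr} and \eqref{eq:B}, away from the origin we have
\[
I-\mathbb P=\mathbb G\sA,\qquad\mathbb G:=\frac1\sigma\sum_{i=1}^r(-1)^{i-1}\sigma_{r-i}\mathbb M^{i-1}\sA^*,
\]
and $\mathbb P$, $1/\sigma$, $\mathbb G$ are smooth and homogeneous of degrees $0$, $-s$, $-h$. Let $\cP$ and $\cS$ be the Fourier multipliers on $\TT^n$ with symbols $\mathbb P$ and $1/\sigma$, both set to zero at the origin. Then $\cB\cS=\cP$. By the periodic Mikhlin theorem, $\cP:L^q\to L^q$ and $\cS:L^q\to W^{s,q}$ are bounded for $1<q<\infty$, and
\begin{equation}\label{eq:proj}
\Big\|z-\int_{\TT^n}z\dd x-\cP z\Big\|_{L^p(\TT^n)}\leq C\|\cA z\|_{W^{-h,p}(\TT^n)}.
\end{equation}

By the decomposition lemma for bounded sequences in $L^p$ (see \cite[Chapter~8]{FoLe07}), along a subsequence there is a $p$-equiintegrable sequence $\{\zeta_j\}$ with $\zeta_j-z_j\to0$ in measure. By approximation, we may take $\zeta_j\in C_c^\infty(Q;\RR^d)$. Then $\zeta_j-z_j\to0$ in $L^q$ for $q<p$, and $\zeta_j\weakly0$ in $L^p$.

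Fix $\chi\in C_c^\infty(Q;[0,1])$. We have $\cA(\chi z_j)=\chi\cA z_j+\sum_{|\beta|<h}\partial^\beta(c_\beta z_j)$ for some $c_\beta\in C_c^\infty(Q;\RR^{l\times d})$. Since $L^p$ embeds compactly in $W^{-1,p}$, it follows that $\cA(\chi z_j)\to0$ in $W^{-h,p}(\TT^n)$. By \eqref{eq:proj}, $\chi z_j-\cP(\chi z_j)\to0$ in $L^p$. Therefore
\begin{equation}\label{eq:proj2}
\chi\zeta_j-\cP(\chi\zeta_j)\to0
\end{equation}
in $L^q$ for $1<q<p$. A sequence on $\TT^n$ is $p$-equiintegrable if and only if, for every $\delta>0$, it is the sum of a sequence bounded in $L^{2p}$ and a sequence with $L^p$-norms at most $\delta$. This property is preserved by $\cP$. Hence \eqref{eq:proj2} holds in $L^p$, by Vitali's theorem.

The smooth functions $\varphi_j:=\cS(\chi\zeta_j)$ converge to zero weakly in $W^{s,p}$, and so strongly in $W^{s-1,p}$. Consequently,
\[
\cB(\chi\varphi_j)-\chi^2\zeta_j=\big[\cB(\chi\varphi_j)-\chi\cB\varphi_j\big]+\chi\big[\cP(\chi\zeta_j)-\chi\zeta_j\big]\to0\quad\text{in }L^p.
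\]
As $\cB(\chi\varphi_j)\in\DA(Q)$, we get $\limsup_j\dist_{L^p}(\zeta_j,\DA(Q))\leq\sup_j\|(1-\chi^2)\zeta_j\|_{L^p}$. By $p$-equiintegrability, the right-hand side can be made arbitrarily small by the choice of $\chi$. So there are $w_j\in\DA(Q)$ with $w_j-\zeta_j\to0$ in $L^p$, and these have the required properties.
\end{proof}

Finally, note that $\VA$ is a closed subspace of $L^p(\TT^m;\RR^d)$ that contains the Fej\'er means of each of its elements. Hence the trigonometric polynomials in $\VA$ are dense in $\VA$.

\section{Cut-and-project two-scale Young measures}\label{sec:ym}

Two-scale Young measures were introduced in the periodic setting by E \cite{E92}; see also Pedregal \cite{Pe06}. Those generated by gradients were characterized by Babadjian, Ba\'{\i}a, and Santos \cite{BBS08} in terms of the multi-cell density. In this section, we first adapt the basic facts to our setting, and then prove Theorem~\ref{thm:ym}. We fix a phase $\theta$ and a sequence $\e_j\to0^+$, and we write $y_j:=y_{\e_j}$ and $X:=\TT^m\times\RR^d$.

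For a Borel probability measure $\mu$ on $X$, set $\langle\mu,g\rangle:=\int_Xg\dd\mu$ and $|\mu|_p:=\langle\mu,|\xi|^p\rangle^{1/p}$. On the measures with $|\mu|_p<\infty$, we use the metric
\[
\sd(\mu,\mu'):=\sup\big\{|\langle\mu-\mu',g\rangle|:\ |g|\leq1,\ \operatorname{Lip}g\leq1\big\}+\big||\mu|_p-|\mu'|_p\big|.
\]
The supremum may be restricted to a fixed countable set of functions $g$. Convergence for $\sd$ is equivalent to narrow convergence together with convergence of $|\cdot|_p$. It implies the convergence of $\langle\cdot,g\rangle$ for every continuous $g$ with $|g|\leq C(1+|\xi|^p)$; see \cite[Chapter~6]{Vi09}. Clearly,
\begin{equation}\label{eq:lip}
\sd(\mu_v,\mu_{v'})\leq2\|v-v'\|_{L^p(\TT^m)}.
\end{equation}
The set $\HA$ is the $\sd$-closure of $\{\mu_v:v\in\VA\}$. Each $\mu\in\HA$ has the Lebesgue measure as its first marginal, and satisfies $\langle\mu,\xi\rangle=0$.

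\begin{definition}[$\bR$-two-scale Young measures]
Let $\{z_j\}$ be bounded in $L^p(\Omega;\RR^d)$. A weakly measurable family $\nu=\{\nu_x\}_{x\in\Omega}$ of probability measures on $X$ is the \emph{$\bR$-two-scale Young measure} of $\{z_j\}$ if
\begin{equation}\label{eq:gen}
\lim_{j\to\infty}\int_\Omega\phi(x)\,g(y_j(x),z_j(x))\dd x=\int_\Omega\phi(x)\langle\nu_x,g\rangle\dd x
\end{equation}
for all $\phi\in C_c(\Omega)$ and $g\in C_c(X)$. We then say that $\{z_j\}$ \emph{generates} $\nu$.
\end{definition}

By density, it suffices to check \eqref{eq:gen} on a suitable countable family of pairs $(\phi,g)$ with $g$ Lipschitz. Since $\nu$ is the ordinary Young measure of $\{(y_j,z_j)\}$, the following facts are standard (see \cite[Chapter~8]{FoLe07} and \cite[Section~2]{FoMu99}).
\begin{itemize}
\item[(Y1)] Every bounded sequence has a subsequence that generates some $\nu$. Two bounded sequences whose difference tends to zero in measure generate the same $\nu$.
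\item[(Y2)] If $\{z_j\}$ generates $\nu$, $g:\Omega\times X\to\RR$ is a Carath\'eodory function, and $\{g(\cdot,y_j,z_j)\}$ is equiintegrable, then $\int_\Omega g(x,y_j,z_j)\dd x\to\int_\Omega\langle\nu_x,g(x,\cdot)\rangle\dd x$.
\item[(Y3)] If $\{z_j\}$ generates $\nu$, then $\int_\Omega|\nu_x|_p^p\dd x\leq\liminf_j\|z_j\|_{L^p}^p$. Moreover, $\|z_j\|^p_{L^p}\to\int_\Omega|\nu_x|_p^p\dd x$ if and only if $\{z_j\}$ is $p$-equiintegrable.
\end{itemize}
By (Y2), $\{z_j\}$ converges weakly to $x\mapsto\langle\nu_x,\xi\rangle$. By (Y2) and \eqref{eq:equi}, the first marginal of $\nu_x$ is the Lebesgue measure for a.e.\ $x$. This allows us to pass to the limit in integrands that are discontinuous in $y$.

\begin{lemma}\label{lem:energy}
Assume \textup{(H1)} and \textup{(H2)}, and let $\theta$ be admissible.
\begin{itemize}
\item[(i)] If $u\in L^p(\Omega;\RR^d)$ and $\{z_j\}$ generates $\nu$, then
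\[
\liminf_{j\to\infty}F_{\e_j}(u+z_j)\geq\int_\Omega\int_Xf(x,y,u(x)+\xi)\dd\nu_x(y,\xi)\dd x.
\]
If $\{z_j\}$ is $p$-equiintegrable, then $F_{\e_j}(u+z_j)$ converges to the right-hand side.
\item[(ii)] For all $\mu\in\HA$, $x\in\Omega$, and $\xi_0\in\RR^d$, we have $\int_Xf(x,y,\xi_0+\xi)\dd\mu(y,\xi)\geq\fh(x,\xi_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $M,\delta>0$, let $K$ be as in Definition~\ref{def:adm}, and set $f_M:=f\wedge M$. By Tietze's theorem, there is a continuous $g:\Omega\times X\to[0,M]$ that equals $f_M$ whenever $y\in K$. Thus
\begin{equation}\label{eq:trunc}
|f_M-g|\leq M\mathbf 1_{\TT^m\setminus K}(y),\qquad0\leq f-f_M\leq\big(C(1+|\xi|^p)-M\big)^+.
\end{equation}

(i) We apply (Y2) to $g(x,y,u(x)+\xi)$. Using the first estimate in \eqref{eq:trunc}, the properties of $K$, and the first marginal of $\nu_x$, we obtain
\[
\limsup_{j\to\infty}\Big|\int_\Omega f_M(x,y_j,u+z_j)\dd x-\int_\Omega\int_Xf_M(x,y,u(x)+\xi)\dd\nu_x\dd x\Big|\leq M\delta(1+|\Omega|).
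\]
Since $\delta$ is arbitrary, the left-hand side vanishes. Letting $M\to\infty$ gives the lower bound, by monotone convergence. If $\{z_j\}$ is $p$-equiintegrable, the second estimate in \eqref{eq:trunc} shows that $\int_\Omega(f-f_M)(x,y_j,u+z_j)\dd x\to0$ as $M\to\infty$, uniformly in $j$. This gives the convergence.

(ii) Let $v_i\in\VA$ satisfy $\sd(\mu_{v_i},\mu)\to0$. Below, all integrands are evaluated at $(x,y,\xi_0+\xi)$. We have $\langle\mu_{v_i}-\mu,g\rangle\to0$, and all first marginals are the Lebesgue measure. So $\limsup_i|\langle\mu_{v_i}-\mu,f_M\rangle|\leq2M\delta$ for every $\delta$, that is, $\langle\mu_{v_i},f_M\rangle\to\langle\mu,f_M\rangle$. By \eqref{eq:fhom} and \eqref{eq:trunc},
\[
\fh(x,\xi_0)\leq\limsup_{i\to\infty}\langle\mu_{v_i},f\rangle\leq\langle\mu,f\rangle+\big\langle\mu,\big(C(1+|\xi_0+\xi|^p)-M\big)^+\big\rangle.
\]
The last term tends to zero as $M\to\infty$.
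\end{proof}

\subsection{Two-scale Young measures of $\cA$-free sequences}

The following proposition is the key step of the paper. It states that a competitor on a large cube, at any phase, can be imitated by a competitor on the torus.

\begin{proposition}\label{prop:copy}
Assume \eqref{eq:aper}. There is a function $\varpi$, depending only on $\bR$, with $\varpi(L)\to0$ as $L\to\infty$, and with the following property. Let $Q\subset\RR^n$ be a cube of side $L>1$, let $\vartheta\in\TT^m$ and $w\in\DA(Q)$, and define $\mu$ by
\[
\langle\mu,g\rangle:=\fint_Qg(\vartheta+\bR z,w(z))\dd z.
\]
Then there is $v\in\VA$ such that $\sd(\mu_v,\mu)\leq\varpi(L)(1+|\mu|_p)$.
\end{proposition}

\begin{proof}
After a translation, which only changes $\vartheta$, we may assume that $Q=(0,L)^n$.

\textit{Step 1. Construction of $v$.} Apply Lemma~\ref{lem:tower} with side length $L+\sqrt L$ and $\delta=1/L$ to obtain $\eta$ and $\theta_1,\dots,\theta_J$. Put $T:=(0,\eta)^{m-n}$. By \eqref{eq:rho}, there are $a_i\in[0,\sqrt L]^n$ with $\dist(\theta_i+\bR a_i,\vartheta)\leq\rho(\sqrt L)$. Define
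\[
\Psi_i(z,t):=\theta_i+\bR(a_i+z)+\bN t,\qquad(z,t)\in Q\times T.
\]
Translations are isometries of $\TT^m$, so
\begin{equation}\label{eq:close}
\dist(\Psi_i(z,t),\vartheta+\bR z)\leq\rho(\sqrt L)+\sqrt m/L\qquad\text{on }Q\times T.
\end{equation}
Since $a_i+Q\subset(0,L+\sqrt L)^n$, the maps $\Psi_i$ are injective and have disjoint images. They have the same constant Jacobian, and the union $E$ of their images satisfies
\begin{equation}\label{eq:tau}
|E|\geq\tau_L:=\Big(1-\frac1L\Big)\Big(\frac{L}{L+\sqrt L}\Big)^n.
\end{equation}
For every bounded Borel function $G$ on $\TT^m$,
\begin{equation}\label{eq:cov}
\int_EG\dd y=\frac{|E|}J\sum_{i=1}^J\fint_T\fint_QG(\Psi_i(z,t))\dd z\dd t.
\end{equation}
We define $v\in L^\infty(\TT^m;\RR^d)$ by $v(\Psi_i(z,t)):=w(z)$ on $E$, and $v:=0$ outside $E$.

\textit{Step 2. The field $v$ belongs to $\VA$.} Let $\hat w(\omega):=\int_{\RR^n}w(z)e^{-2\pi\ii\omega\cdot z}\dd z$. As $w\in\DA(Q)$, we have $\hat w(0)=0$ and $\sA(\omega)\hat w(\omega)=0$ for all $\omega\in\RR^n$. By \eqref{eq:cov},
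\[
\hat v_k=\bigg(\frac{|E|}{JL^n}\sum_{i=1}^J\fint_Te^{-2\pi\ii k\cdot(\theta_i+\bR a_i+\bN t)}\dd t\bigg)\,\hat w(\bR^*k),\qquad k\in\ZZ^m.
\]
The factor in parentheses is a scalar. Hence $\hat v_0=0$ and $\sA(\bR^*k)\hat v_k=0$.

\textit{Step 3. The estimate.} Let $|g|\leq1$ and $\operatorname{Lip}g\leq1$. By \eqref{eq:close} and \eqref{eq:cov},
\[
\Big|\int_Eg(y,v(y))\dd y-|E|\langle\mu,g\rangle\Big|\leq\rho(\sqrt L)+\sqrt m/L.
\]
Together with \eqref{eq:tau}, this gives
\[
|\langle\mu_v-\mu,g\rangle|\leq\rho(\sqrt L)+\sqrt m/L+2(1-\tau_L)=:\varpi(L).
\]
By \eqref{eq:cov} again, $|\mu_v|_p=|E|^{1/p}|\mu|_p$, and $0\le1-|E|^{1/p}\leq1-\tau_L\leq\varpi(L)$. Finally, $\varpi(L)\to0$ by \eqref{eq:rho}.
\end{proof}

We can now show that \eqref{eq:ym} is necessary.

\begin{proposition}\label{prop:nec}
Assume \eqref{eq:aper} and \eqref{eq:cr}. Let $z_j\weakly0$ in $L^p(\Omega;\RR^d)$ and $\cA z_j\to0$ in $W^{-h,p}(\Omega;\RR^l)$. If $\{z_j\}$ generates $\nu$, then \eqref{eq:ym} holds.
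\end{proposition}

\begin{proof}
The moment condition follows from (Y3). Let $Q\subset\Omega$ be a cube of side $\ell$, and set $\nu_Q:=\fint_Q\nu_x\dd x$. We first prove that $\nu_Q\in\HA$.

Along a subsequence, let $w_j\in\DA(Q)$ be given by Lemma~\ref{lem:repl}, and define $\mu_j$ by
\[
\langle\mu_j,g\rangle:=\fint_Qg(y_j(x),w_j(x))\dd x=\fint_{Q/\e_j}g(\theta+\bR z,w_j(\e_jz))\dd z.
\]
By (Y1), $\{w_j\}$ generates $\nu$ on $Q$. Since it is $p$-equiintegrable, (Y2) gives $\sd(\mu_j,\nu_Q)\to0$. On the other hand, $w_j(\e_j\,\cdot)\in\DA(Q/\e_j)$ because $\cA$ is homogeneous. Proposition~\ref{prop:copy} thus provides $v_j\in\VA$ with
\[
\sd(\mu_{v_j},\mu_j)\leq\varpi(\ell/\e_j)(1+|\mu_j|_p)\to0.
\]
Hence $\nu_Q\in\HA$.

Almost every $x_0\in\Omega$ is a Lebesgue point of $x\mapsto|\nu_x|_p^p$ and of $x\mapsto\langle\nu_x,g\rangle$ for all $g$ in a countable dense subset of $C_0(X)$. If the cubes $Q$ are centered at such a point and shrink to it, then $|\nu_Q|_p\to|\nu_{x_0}|_p$ and $\nu_Q\to\nu_{x_0}$ weakly-$*$. The convergence is narrow, because $\nu_{x_0}$ is a probability measure. Since $\HA$ is $\sd$-closed, $\nu_{x_0}\in\HA$.
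\end{proof}

The converse needs neither aperiodicity nor constant rank.

\begin{proposition}\label{prop:suf}
Assume \eqref{eq:wr}, and let $\nu$ be a weakly measurable family that satisfies \eqref{eq:ym}. Then $\nu$ is generated by a $p$-equiintegrable sequence $\{z_j\}\subset\DA(\Omega)$ with $z_j\weakly0$ in $L^p(\Omega;\RR^d)$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Assume that $\nu_x=\mu_{w(x,\cdot)}$, where
\begin{equation}\label{eq:tensor}
w(x,y)=\sum_{i=1}^{i_0}\chi_i(x)v_i(y),\qquad\chi_i\in C_c^\infty(\Omega),\quad v_i\in\VA\text{ trigonometric polynomials}.
\end{equation}
By \eqref{eq:wr}, we may define the trigonometric polynomials
\[
\varphi_i(y):=\sum_{k\neq0}\frac{(\hat v_i)_k}{\sigma(\bR^*k)}\,e^{2\pi\ii k\cdot y},
\]
which are real because $\sigma$ is even. Since $\mathbb P(\bR^*k)(\hat v_i)_k=(\hat v_i)_k$, identity \eqref{eq:B} gives $\cB(\e_j^s\,\varphi_i\circ y_j)=v_i\circ y_j$. Set
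\[
z_j:=\cB\Big(\e_j^s\sum_{i=1}^{i_0}\chi_i\,(\varphi_i\circ y_j)\Big)\in\DA(\Omega).
\]
By the Leibniz rule, $z_j(x)=w(x,y_j(x))+O(\e_j)$ uniformly in $x$. Applying \eqref{eq:equi} to $\phi(x)g(y,w(x,y))$ and to $|w(x,y)|^p$, we see that $\{z_j\}$ generates $\nu$ and that
\begin{equation}\label{eq:mom}
\lim_{j\to\infty}\|z_j\|_{L^p(\Omega)}^p=\int_\Omega|\nu_x|_p^p\dd x.
\end{equation}

\textit{Step 2.} In the general case, let $\{v_i\}_{i\in\NN}$ be dense in $\VA$. For $N\in\NN$ and a.e.\ $x$, let $i_N(x)$ be the least $i$ with $\sd(\mu_{v_i},\nu_x)<1/N$. The function $i_N$ is measurable, and $\|v_{i_N(x)}\|_{L^p}\leq|\nu_x|_p+1$. So $x\mapsto v_{i_N(x)}$ belongs to $L^p(\Omega;\VA)$. The functions \eqref{eq:tensor} are dense in this space. By \eqref{eq:lip}, we can therefore find $w_N$ of the form \eqref{eq:tensor} such that
\begin{equation}\label{eq:wN}
\lim_{N\to\infty}\int_\Omega\sd(\mu_{w_N(x,\cdot)},\nu_x)^p\dd x=0.
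\end{equation}
Let $\{z_j^N\}_j$ be the sequence that Step 1 associates with $w_N$. By \eqref{eq:wN}, for $\phi\in C_c(\Omega)$ and Lipschitz $g\in C_c(X)$,
\[
\lim_{N\to\infty}\lim_{j\to\infty}\int_\Omega\phi\,g(y_j,z_j^N)\dd x=\int_\Omega\phi\,\langle\nu_x,g\rangle\dd x,\qquad\lim_{N\to\infty}\lim_{j\to\infty}\|z_j^N\|_{L^p}^p=\int_\Omega|\nu_x|_p^p\dd x.
\]
Only countably many pairs $(\phi,g)$ need to be tested. Hence, if $N(j)\to\infty$ slowly enough, $z_j:=z_j^{N(j)}$ satisfies \eqref{eq:gen} and \eqref{eq:mom}. This sequence is $p$-equiintegrable by (Y3), and its weak limit is $\langle\nu_x,\xi\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ym}]
Necessity is Proposition~\ref{prop:nec}. Sufficiency is Proposition~\ref{prop:suf}, because \eqref{eq:irr} and \eqref{eq:cr} imply \eqref{eq:wr}.
\end{proof}

\section{$\Gamma$-convergence homogenization}\label{sec:gamma}

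We obtain Theorem~\ref{thm:main} and Corollary~\ref{cor:lift} from the following more precise statement.

\begin{theorem}\label{thm:gamma}
Under the hypotheses of Theorem~\ref{thm:main}, let $\theta$ be admissible, let $\e_j\to0^+$, and let $u\in L^p(\Omega;\RR^d)$. Then $x\mapsto\fh(x,u(x))$ is integrable, and the following statements hold.
\begin{itemize}
\item[(1)] \textup{(Upper bound)} For every $\delta>0$, there are $z_j\in\DA(\Omega)$ with $z_j\weakly0$ in $L^p(\Omega;\RR^d)$ and
\[
\lim_{j\to\infty}F_{\e_j}(u+z_j)\leq\int_\Omega\fh(x,u(x))\dd x+\delta.
\]
\item[(2)] \textup{(Lower bound)} If $z_j\weakly0$ in $L^p(\Omega;\RR^d)$ and $\cA z_j\to0$ in $W^{-h,p}(\Omega;\RR^l)$, then
\[
\liminf_{j\to\infty}F_{\e_j}(u+z_j)\geq\int_\Omega\fh(x,u(x))\dd x.
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1. Integrability and upper bound.} Let $\{v_i\}_{i\in\NN}$ be dense in $\VA$, with $v_1=0$, and consider the measurable functions
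\[
E_i(x):=\int_{\TT^m}f(x,y,u(x)+v_i(y))\dd y.
\]
By (H1), (H2), and Vitali's theorem, the integral in \eqref{eq:fhom} is a continuous function of $v\in L^p(\TT^m;\RR^d)$. So $\fh(x,u(x))=\inf_iE_i(x)$. This function is measurable and lies between $0$ and $E_1\in L^1(\Omega)$. By dominated convergence, there is $N$ such that
\[
\int_\Omega\min_{i\leq N}E_i(x)\dd x\leq\int_\Omega\fh(x,u(x))\dd x+\delta.
\]
Let $i(x)$ be the least index that attains this minimum, and set $\nu_x:=\mu_{v_{i(x)}}$. Then $\nu$ satisfies \eqref{eq:ym}. Condition \eqref{eq:wr} holds in both cases (a) and (b), so we may take the sequence $\{z_j\}$ of Proposition~\ref{prop:suf}. By Lemma~\ref{lem:energy}(i), $F_{\e_j}(u+z_j)\to\int_\Omega E_{i(x)}(x)\dd x$, which proves (1).

\textit{Step 2. Lower bound in case \textup{(a)}.} Passing to a subsequence, we may assume that the lower limit is a limit and that $\{z_j\}$ generates some $\nu$. By Lemma~\ref{lem:energy}(i), it suffices to prove that
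\begin{equation}\label{eq:jensen}
\int_Xf(x,y,u(x)+\xi)\dd\nu_x(y,\xi)\geq\fh(x,u(x))\qquad\text{for a.e. }x\in\Omega.
\end{equation}
In case (a), $\nu_x\in\HA$ for a.e.\ $x$ by Proposition~\ref{prop:nec}, and \eqref{eq:jensen} follows from Lemma~\ref{lem:energy}(ii).

\textit{Step 3. Lower bound in case \textup{(b)}.} We again prove \eqref{eq:jensen}, now with oscillating test functions as in \cite[Section~3.1]{FFV}. For a.e.\ $x$, let $v^x\in L^p(\TT^m;\RR^d)$ be the conditional expectation of $\xi$ given $y$ under $\nu_x$. Its Fourier coefficients are $\hat v^x_k=\langle\nu_x,\xi e^{-2\pi\ii k\cdot y}\rangle$. Since $z_j\weakly0$, we have $\hat v^x_0=0$ for a.e.\ $x$.

Fix $k\in\ZZ^m$ and $\chi\in C_c^\infty(\Omega)$. The scalar functions $\psi_j:=\e_j^h\chi\,e^{-2\pi\ii k\cdot y_j}$ are bounded in $W_0^{h,p'}(\Omega;\mathbb C)$, where $p'=p/(p-1)$. Therefore
\[
\langle\cA z_j,\psi_j\rangle=(2\pi\ii)^h\int_\Omega\chi\,e^{-2\pi\ii k\cdot y_j}\,\sA(\bR^*k)z_j\dd x+O(\e_j)
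\]
tends to zero. By (Y2), $\int_\Omega\chi(x)\sA(\bR^*k)\hat v^x_k\dd x=0$. As $\chi$ and $k$ are arbitrary, $v^x\in\VA$ for a.e.\ $x$. Disintegrating $\nu_x$ with respect to its first marginal and using Jensen's inequality, we obtain
\[
\int_Xf(x,y,u(x)+\xi)\dd\nu_x\geq\int_{\TT^m}f(x,y,u(x)+v^x(y))\dd y\geq\fh(x,u(x)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta$ be admissible and $u\in\UA$. In Theorem~\ref{thm:gamma}(1) we have $u+z_j\in\UA$, so $F''(u)\leq\int_\Omega\fh(x,u)\dd x$. Theorem~\ref{thm:gamma}(2), with $z_j:=u_j-u$, gives $F'(u)\geq\int_\Omega\fh(x,u)\dd x$. Since $F'\leq F''$, identity \eqref{eq:main} holds for every admissible phase. We conclude by Lemma~\ref{lem:adm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lift}]
Condition \eqref{eq:irr} for $\widetilde{\bR}$ requires $\bR^*k+\bS^*k'\neq0$ for all nonzero $(k,k')\in\ZZ^m\times\ZZ^{m'}$. If $k'=0$, this holds by assumption. Each pair with $k'\neq0$ excludes a proper affine subspace of matrices $\bS$. So \eqref{eq:irr} holds for a.e.\ $\bS$.

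Next, let $b_1,\dots,b_{m'-1}$ be a basis of $\ker\bR$. For each $k\in\ZZ^m\cap\bR\RR^n$, choose $z_k$ with $\bR z_k=k$, taking $z_0=0$. For such $k$, and for $k'\in\ZZ^{m'}$ with $(k,k')\neq(0,0)$, consider the polynomial
\[
\bS\mapsto\det\big(\bS z_k-k'\,\big|\,\bS b_1\,\big|\cdots\big|\,\bS b_{m'-1}\big).
\]
It is not identically zero. Indeed, if $k\neq0$, then $z_k,b_1,\dots,b_{m'-1}$ are linearly independent, and all columns can be prescribed freely. If $k=0$, the first column is $-k'\neq0$, and the others can be prescribed freely. Hence, for a.e.\ $\bS$, none of these countably many determinants vanishes.

Fix such an $\bS$, and suppose that $\widetilde{\bR}z=(k,k')\in\ZZ^{m+m'}$. Then $z=z_k+\sum_ic_ib_i$ for some $c_i\in\RR$, and $\bS z_k-k'+\sum_ic_i\bS b_i=0$. This forces $(k,k')=(0,0)$. As the vectors $\bS b_i$ are linearly independent, it follows that $z=0$. Thus $\widetilde{\bR}$ is aperiodic.

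Finally, set $\tilde f(x,(y,y'),\xi):=f(x,y,\xi)$. The energy \eqref{eq:Fe} built from $\tilde f$, $\widetilde{\bR}$, and the phase $(\theta,0)$ is $F_\e$ itself. If $\theta$ is admissible for $f$ and $\bR$, then $(\theta,0)$ is admissible for $\tilde f$ and $\widetilde{\bR}$, as one sees by replacing $K$ with $K\times\TT^{m'}$. We apply case (a) of Theorem~\ref{thm:gamma} to these data, and conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[On the rank conditions]\label{rmk:rank}
Without convexity, \eqref{eq:aper} and \eqref{eq:wr} do not imply \eqref{eq:main}. Let $n=3$ and $p=2$. For $\RR^{2\times2}$-valued fields, set $(\cA u)_i:=\partial_1u_{i2}-\partial_2u_{i1}$ for $i=1,2$, and let $f(\xi):=|\det\xi|$. Almost every $\bR\in\RR^{4\times3}$ is aperiodic and has a first column with rationally independent entries. Then $\omega_k:=((\bR^*k)_1,(\bR^*k)_2)\neq0$ for all $k\neq0$, so \eqref{eq:irr} and \eqref{eq:wr} hold.

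If $v\in\VA$, then $\hat v_k=c_k\otimes\omega_k$ with $c_k\in\mathbb C^2$, and Parseval's identity gives $\int_{\TT^4}\det(I+v)\dd y=1$. Hence $\fh(I)=1$. However, fields that depend only on $x_3$ are $\cA$-free. Fine layers that alternate between $\operatorname{diag}(2,0)$ and $\operatorname{diag}(0,2)$ therefore show that $F''(I)=0$.
\end{remark}

\section{The curl case}\label{sec:curl}

Let $n\geq2$, and let $\cA=\curl$ act on the rows of $\RR^{N\times n}$-valued fields. Then $\ker\sA(\omega)=\{c\otimes\omega:c\in\RR^N\}$ for $\omega\neq0$, so \eqref{eq:cr} holds. For $\varphi\in C^\infty(\TT^m;\RR^N)$, the field $(\nabla\varphi)\bR$ has Fourier coefficients $2\pi\ii\,\hat\varphi_k\otimes\bR^*k$, and so it belongs to $\VA$. Conversely, every trigonometric polynomial in $\VA$ has this form. By density,
\begin{equation}\label{eq:curl}
\fh(x,\xi)=\inf_{\varphi\in C^\infty(\TT^m;\RR^N)}\int_{\TT^m}f\big(x,y,\xi+\nabla\varphi(y)\bR\big)\dd y.
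\end{equation}
We first record a consequence for periodic media.

\begin{corollary}\label{cor:per}
Let $W:\TT^n\times\RR^{N\times n}\to[0,\infty)$ be continuous, with $c|\xi|^p\leq W(y,\xi)\leq C(1+|\xi|^p)$ for some $c,C>0$. Let $\alpha\in\RR^n$ be such that $1,\alpha_1,\dots,\alpha_n$ are rationally independent. Then, for all $\xi\in\RR^{N\times n}$,
\begin{multline*}
\lim_{L\to\infty}\ \inf_{\varphi\in W_0^{1,p}((0,L)^n;\RR^N)}\fint_{(0,L)^n}W(y,\xi+\nabla\varphi(y))\dd y\\
=\inf_{\varphi\in C^\infty(\TT^{n+1};\RR^N)}\int_{\TT^{n+1}}W\big(y,\xi+\nabla_y\varphi(y,t)+\partial_t\varphi(y,t)\otimes\alpha\big)\dd y\dd t.
\end{multline*}
\end{corollary}

\begin{proof}
Take $\Omega=(0,1)^n$, $\bR=I$, $\theta=0$, and $f=W$. By the theorem of Braides and M\"uller \cite[Theorem~14.5]{BD98}, the left-hand side is the value at $U(x)=\xi x$ of the $\Gamma$-limit of $\int_\Omega W(x/\e,\nabla U)\dd x$ in the strong $L^p$ topology. Curl-free fields in a cube are gradients. So, by coercivity and the theorems of Poincar\'e and Rellich, this value equals $F'(\xi)$. The map $\widetilde{\bR}z:=(z,\alpha\cdot z)$ satisfies \eqref{eq:irr} because $\alpha\notin\mathbb Q^n$, and it satisfies \eqref{eq:aper} by rational independence. By Corollary~\ref{cor:lift} and \eqref{eq:curl}, $F'(\xi)$ also equals the right-hand side.
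\end{proof}

We finish with the proof that aperiodicity is necessary. As in M\"uller's buckling example \cite{Mu87}, we use stiff and soft layers parallel to a period. Here the stiff layers carry a two-well energy. We need Ne\v{c}as's inequality \cite{Ne66}: if $O\subset\RR^2$ is an open rectangle and $g\in L^p(O)$ has zero mean, then
\begin{equation}\label{eq:necas}
\|g\|_{L^p(O)}\leq C(O,p)\|\nabla g\|_{W^{-1,p}(O)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $a\neq0$ satisfy $\bR a\in\ZZ^m$. Since $m\geq2$, there is $k\in\ZZ^m\setminus\{0\}$ with $k\cdot\bR a=0$. The vector $b:=\bR^*k$ is orthogonal to $a$, and it is nonzero by \eqref{eq:irr}. In particular, $n\geq2$. Set $e_1:=a/|a|$ and $e_2:=b/|b|$. For $\xi\in\RR^{2\times n}$, let $\xi':=(\xi e_1\,|\,\xi e_2)\in\RR^{2\times2}$.

Fix a continuous $1$-periodic function $\gamma:\RR\to[0,1]$ with $\gamma=1$ on $[-\frac18,\frac18]$ and $\gamma=0$ on $[\frac14,\frac34]$. For $\delta\in(0,1)$, define
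\[
f(y,\xi):=\gamma(k\cdot y)\dist(\xi',\{I,-I\})^p+\delta|\xi|^p.
\]
This function is continuous and has the required growth.

\textit{Step 1. A lower bound for $\fh(0)$ independent of $\delta$.} Let $O:=(0,|a|)\times(0,\frac1{16|b|})$. Let $U=(U^1,U^2):\RR^2\to\RR^2$ be smooth and $|a|$-periodic in its first variable. Put $D:=\dist(\nabla U,\{I,-I\})$ and $g:=\partial_1U^1$. Then
\[
|\partial_2U^1|\leq D,\qquad|\partial_1U^2|\leq D,\qquad|\partial_1U^1-\partial_2U^2|\leq2D,\qquad1\leq|g|+D.
\]
By periodicity, $g$ has zero mean on $O$. Moreover,
\[
\partial_1g=\partial_1(\partial_1U^1-\partial_2U^2)+\partial_2(\partial_1U^2),\qquad\partial_2g=\partial_1(\partial_2U^1).
\]
So \eqref{eq:necas} gives $\|g\|_{L^p(O)}\leq C\|D\|_{L^p(O)}$. Since $1\leq|g|+D$, we conclude that
\begin{equation}\label{eq:rigid}
\fint_OD^p\dd x\geq c_0
\end{equation}
for some $c_0>0$ that depends only on $O$ and $p$.

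Now let $\varphi\in C^\infty(\TT^m;\RR^2)$ and $v:=(\nabla\varphi)\bR$. For $y\in\TT^m$ and $x\in\RR^2$, set $Y_y(x):=y+\bR(x_1e_1+x_2e_2)$. The map $U_y:=\varphi\circ Y_y$ is $|a|$-periodic in $x_1$, because $\bR a\in\ZZ^m$, and $\nabla U_y=(v\circ Y_y)'$. Also, $k\cdot Y_y(x)=k\cdot y+|b|x_2$. Thus $\gamma(k\cdot Y_y)=1$ on $O$ whenever $k\cdot y\in(0,\frac1{16})$ modulo $1$, and the set of such $y$ has measure $\frac1{16}$. By translation invariance and \eqref{eq:rigid},
\[
\int_{\TT^m}f(y,v(y))\dd y=\int_{\TT^m}\fint_Of\big(Y_y(x),v(Y_y(x))\big)\dd x\dd y\geq\frac{c_0}{16}.
\]
By \eqref{eq:curl}, $\fh(0)\geq c_0/16$.

\textit{Step 2. An upper bound for $F''(0)$ of order $\delta$.} Fix a smooth $1$-periodic function $\beta$, independent of $\delta$, with $\dot\beta=1$ on $[-\frac14,\frac14]$; the dot denotes the derivative. Let $\psi$ be smooth and $1$-periodic, with $|\dot\psi|\leq1$ everywhere and $|\dot\psi|=1$ outside a set of measure at most $\delta$ in each period. For $z\in\RR^n$, write $z_i:=z\cdot e_i$, and define
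\[
U(z):=\Big(L\,\psi(z_1/L),\ \frac1{|b|}\,\dot\psi(z_1/L)\,\beta(k\cdot\theta+|b|z_2)\Big),\qquad\text{so that}\qquad(\nabla U)'=\begin{pmatrix}\dot\psi&0\\[2pt]\dfrac{\ddot\psi\,\beta}{L|b|}&\dot\psi\,\dot\beta\end{pmatrix}.
\]
Choose $L$ so large that the lower left entry is at most $\delta$ in absolute value. Then $|\nabla U|\leq C_1$, with $C_1$ independent of $\delta$. The fields $u_j(x):=\nabla U(x/\e_j)$ are curl-free, and they converge weakly to zero because $U$ is bounded.

We have $k\cdot(\theta+\bR z)=k\cdot\theta+|b|z_2$, and $\dot\beta=1$ wherever $\gamma\neq0$. Hence $\dist((\nabla U)',\{I,-I\})\leq\delta$ wherever $\gamma\neq0$ and $|\dot\psi|=1$. Elsewhere this distance is at most $C_1+2$. By periodicity, the measure of $\{x\in\Omega:|\dot\psi(x\cdot e_1/(L\e_j))|\neq1\}$ has a limit not larger than $\delta|\Omega|$. It follows that
\[
F''(0)\leq\limsup_{j\to\infty}F_{\e_j}(u_j)\leq|\Omega|\big(\delta^p+\delta(C_1+2)^p+\delta C_1^p\big).
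\]
For $\delta$ small, independently of $\theta$ and $\{\e_j\}$, the right-hand side is less than $|\Omega|c_0/16$. By Step 1, $F''(0)<|\Omega|\fh(0)$.
\end{proof}

\end{document}
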